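\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\At}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\DRA}{\textsf{DRA}}
\newcommand{\RRA}{\textsf{RRA}}
\newcommand{\unk}{\mathord{?}}
\newcommand{\step}{\mathrm{step}}

\title{Reversible Walking Automata over Infinite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a finite alphabet, every deterministic automaton that walks on words, trees or graphs can be made reversible. In particular it can be made to halt, and these automata are closed under Boolean operations. The proofs explore the predecessors of a configuration one by one. They do not apply to register automata over an infinite alphabet, where a step that erases a register has infinitely many predecessors.

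We determine exactly when the result survives. Deterministic graph-walking register automata over a structure $\At$ can be made reversible if and only if $\At$ is NIP, that is, every formula has finite VC dimension. The same condition characterizes the elimination of loops, and closure under each of complement, union and intersection. It follows that deterministic two-way and tree-walking register automata can be made reversible, both with equality tests and over ordered data.
\end{abstract}

\section{Introduction}

Register automata extend finite automata to infinite alphabets. A register stores a letter of the input, called an \emph{atom}, so that it can be compared with letters read later. In the model of Kaminski and Francez~\cite{KF94}, atoms are compared for equality. More generally, they form a logical structure $\At$, such as an ordered set or a graph, whose relations the automaton may test~\cite{BKL14}. When the head can move in several directions, even deterministic register automata are powerful: on a word without repeated atoms, a register can serve as a pointer to a position. We refer to~\cite{NSV04} for their expressiveness.

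A deterministic walking automaton may reject by running forever, so determinism alone does not give closure under complement. Over finite alphabets, Sipser~\cite{Sip80} removed this obstacle by traversing the tree of all configurations that lead to acceptance. Such a traversal can be made \emph{reversible}, meaning that every configuration has at most one predecessor. This was used for finite automata by Kondacs and Watrous~\cite{KW97} and for space-bounded machines by Lange, McKenzie and Tapp~\cite{LMT00}. Muscholl, Samuelides and Segoufin~\cite{MSS06} complemented tree-walking automata with Sipser's method. The result closest to ours is that of Kunc and Okhotin~\cite{KO20}: every deterministic finite automaton walking on arbitrary graphs can be made reversible.

With registers, the traversal breaks down at the first step that erases an atom. To undo this step, one has to find the atom again. It occurs somewhere in the input, but an automaton that leaves to look for it cannot in general find its way back. To our knowledge, whether deterministic register automata can be made reversible was not known even for words with equality tests. Closure under complement in that special case has been stated as a consequence of determinism~\cite{Ste24}, and we claim no priority for that statement. For automata that may loop it needs an argument, which our construction supplies.

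In this paper, we settle the question for graph-walking automata over every structure of atoms. We show that deterministic register automata (\DRA) can be turned into reversible ones (\RRA) exactly when $\At$ is NIP. This condition holds for equality and for dense order, and it fails for the random graph. The proof has two parts.
\begin{enumerate}
\item For NIP atoms, we show that an automaton can list, without losing its place, a set of candidates that includes the erased atom. It runs backwards with the lost contents marked as unknown, and answers the tests on them using a \emph{code} made of boundedly many atoms. Each backward exploration reveals new atoms, and hence new codes. We arrange these codes in a second tree, which can also be traversed reversibly.
\item For all other atoms, we build a corridor that a fixed one-register automaton can cross, but through which a given automaton cannot return. This rules out closure under each Boolean operation.
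\end{enumerate}

The main difficulty in the first part is circularity. The way back to an erased atom depends on the tests made on that very atom, and along this way other registers are erased in turn. We resolve the first dependency with the theorem of Chernikov and Simon on uniform definability of types over finite sets~\cite{CS15}, and the second by an induction on sets of registers. The corridors rely on an idea of Cook and Rackoff~\cite{CR80}: a walker with little memory sees only a small part of an abelian Cayley graph of small exponent.

\smallskip
\noindent\textbf{Organization of the Paper.}
Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:main} states the characterization. Section~\ref{sec:tour} develops the reversible tools. Section~\ref{sec:cat}, the core of the paper, uses them to recover erased atoms, and Section~\ref{sec:rev} derives the conversion from \DRA{} to \RRA. Section~\ref{sec:ip} proves the converse.

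\section{Preliminaries}\label{sec:prelim}

\subsection*{Atoms}

We fix an infinite first-order structure $\At$ with equality, whose elements are called atoms. A tuple is \emph{over} a set $F$ if all its atoms belong to $F$. A formula $\varphi(\bar x,\bar y)$ has the \emph{independence property} if for every $n$ there are tuples $\bar a_0,\dots,\bar a_{n-1}$ and tuples $\bar b_g$, for $g\in\{0,1\}^n$, such that $\varphi(\bar b_g,\bar a_i)$ holds exactly when $g_i=1$. The structure is \emph{NIP} if no formula has this property. We use two results from model theory.

\begin{fact}[{Chernikov and Simon~\cite[Theorem 15]{CS15}, see also~\cite{EK21}}]\label{fact:udtfs}
Let $\At$ be NIP. For every formula $\varphi(\bar x,\bar y)$ there is a formula $\theta(\bar y,\bar z)$ with the following property. For every finite set $F$ of at least two atoms and every tuple $\bar b$, there is a tuple $\bar c$ over $F$ such that $\varphi(\bar b,\bar a)\Leftrightarrow\theta(\bar a,\bar c)$ for all $\bar a$ over $F$.
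\end{fact}

\begin{fact}[{Shelah, see~\cite[Chapter 2]{Sim15}}]\label{fact:single}
If $\At$ is not NIP, then some formula $\varphi(x,\bar y)$, where $x$ is a single variable, has the independence property.
\end{fact}

\subsection*{Data Graphs and Register Automata}

A \emph{signature} consists of a finite set $D$ of directions with an involution $d\mapsto -d$, a finite set of labels, and a number $m\geq1$. A \emph{data graph} $G$ has a finite set of nodes and partial maps $v\mapsto v+d$, for $d\in D$, such that $(v+d)+(-d)=v$ whenever $v+d$ is defined. Each node carries a label and an $m$-tuple of atoms. Exactly one node is initial. The label of a node tells whether it is initial and which directions are defined at it. Data words, ranked data trees and pictures are special cases.

A \DRA{} has a finite set of states, an initial state, some accepting states, and registers indexed by $[k]=\{1,\dots,k\}$. A configuration is a triple $(q,v,\rho)$, where $q$ is a state, $v$ is a node, and $\rho$ gives each register an atom or the empty value $\bot$. A \emph{test} is a Boolean combination of conditions on the current label, emptiness checks on registers, and formulas of $\At$ applied to registers and to atoms of the current node. A formula applied to an empty register is false. Over structures with quantifier elimination, such as $(\mathbb N,=)$, $(\mathbb Q,<)$ and the random graph, these are the usual quantifier-free tests.

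A transition has a source state, a test, an assignment, an optional direction and a target state. The assignment gives each register the old content of some register, an atom of the current node, or $\bot$. The head then moves in the given direction, if there is one. Transitions with the same source have mutually exclusive tests, and no transition leaves an accepting state. The initial configuration consists of the initial state, the initial node and empty registers. A graph is accepted if the run from this configuration reaches an accepting state. A \DRA{} is
\begin{itemize}
\item \emph{halting} if this run is finite on every graph;
\item \emph{reversible}, or an \RRA, if on every graph each configuration has at most one predecessor and the initial configuration has none.
\end{itemize}

A \DRA{} is \emph{simple} if it has one accepting state and each state has at most one instruction, of one of the following kinds:
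\begin{itemize}
\item choose between two states according to a test;
\item move in a direction $d$;
\item \emph{load} a specified atom of the current node into a specified register, which must be empty;
\item \emph{erase} a specified register, which must be nonempty.
\end{itemize}
Every \DRA{} with $k$ registers is simulated by a simple one with $k+m$ registers. Its state records where the content of each original register is stored, so copying only changes the state. It erases a register as soon as no original register refers to it.

\section{Main Result}\label{sec:main}

The theorem below concerns automata over all signatures. The constructions used in its proof are given in the following sections.

\begin{theorem}\label{thm:main}
For every structure $\At$, the following are equivalent.
\begin{enumerate}
\item $\At$ is NIP.
\item Every \DRA{} is equivalent to an \RRA.
\item Every \DRA{} is equivalent to a halting \DRA.
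\item The languages of \DRA{} are closed under complement.
\item They are closed under union.
\item They are closed under intersection.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rev}, (1) implies (2), (5) and (6). A run on $G$ stores only atoms of $G$, so an infinite run repeats a configuration. The first repeated configuration either has two predecessors, or is initial and has one. Hence (2) implies (3). A halting automaton is complemented by accepting exactly when it stops in a non-accepting state, which a test detects. Hence (3) implies (4). Finally, by Theorem~\ref{thm:ip}, each of (4), (5) and (6) implies (1).
\end{proof}

Automata that are equivalent on all graphs are equivalent on every class of graphs, so we obtain the following.

\begin{corollary}\label{cor:words}
Over any NIP structure, and in particular over $(\mathbb N,=)$ and $(\mathbb Q,<)$, deterministic two-way, tree-walking and picture-walking register automata can be made reversible and are closed under all Boolean operations.
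\end{corollary}

\section{Reversible Traversal of Trees}\label{sec:tour}

This section holds for every $\At$. Its goal is to list reversibly the atoms that occur in a tree whose vertices are spread over the input graph.

We describe \RRA{} by reversible flowcharts~\cite{YAG16}, which we call \emph{programs}. A program has finitely many variables. Each holds an atom or one of finitely many constants, among them $0$. The program is made of the following blocks:
\begin{itemize}
\item a move in a direction $d$;
\item a \emph{copy}, which requires $x=0$ and sets $x$ to $y$, where $y$ is another variable, a constant or an atom of the current node;
\item an \emph{uncopy}, which requires $x=y$ and sets $x$ to $0$;
\item a \emph{fork}, which leaves by its first exit if a test holds and by its second exit otherwise;
\item a \emph{join}, which can be passed from its first entry only if a test holds, and from its second entry only if it fails.
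\end{itemize}
Wires connect exits to entries one-to-one, apart from the entries and exits of the whole program. Reversing the wires and inverting the blocks gives a program that runs the original one backwards.

Every block is injective. Thus a program with one entry is an \RRA. Its state records the current wire and the constants held by the variables, its registers hold the atoms, and its tests also check that the state and the registers agree on which variables hold atoms.

A \emph{position} is a node together with values of a designated tuple of variables. Programs may read further variables, called \emph{parameters}, which they leave unchanged. A function of the position and the parameters is \emph{computable} if some program, started with its output and work variables at $0$, ends on the starting node with the value in its output variables and nothing else changed. One program must serve for all graphs. Nothing is required outside the domain of the function.

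Following Bennett~\cite{Ben73}, we can \emph{uncompute} a value by running its program backwards. Hence computable functions are closed under composition: compute the inner value, compute the outer one, and uncompute the inner one. In the same way we can evaluate a computable function a bounded number of moves away and come back. To fork on a computable predicate, we compute it, fork on the result, and uncopy the known truth value on each branch. The reverse of this program is a join on the predicate. Together they give definition by cases.

\begin{definition}
A \emph{walk} is a sequence $p_1,\dots,p_n$ of distinct positions such that:
\begin{itemize}
\item the values of $p_1$ are computable from the parameters, at the node of $p_1$;
\item at each $p_i$, it is computable whether $i=1$ and whether $i=n$;
\item if $p_i=(v,\bar x)$ and $i<n$, then $p_{i+1}=(v+w,\bar y)$ for a sequence $w$ of boundedly many directions, where $(\bar y,w)$ is computable at $p_i$ and $(\bar x,w)$ is computable at $p_{i+1}$.
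\end{itemize}
A \emph{list} is a walk that stays on one node, and its tuples of values are its \emph{entries}. A list may be empty, in which case its first entry is reported as ``none''.
\end{definition}

A program can pass from $p_i$ to $p_{i+1}$ in place. It computes $(\bar y,w)$, moves along $w$, uncomputes $(\bar x,w)$, and transfers $\bar y$ to the variables that held $\bar x$. Run backwards, it passes from $p_{i+1}$ to $p_i$.

Part (c) of the next lemma is a reversible form of the method by which a two-way register automaton checks that all letters are distinct~\cite{KF94}.

\begin{lemma}\label{lem:lists}
\leavevmode
\begin{enumerate}
\item[(a)] Let a predicate $P$ and a function $f$ be computable at the positions of a walk. The value of $f$ at the first position satisfying $P$, or ``none'' if there is no such position, is computable at the node of $p_1$.
\item[(b)] Membership in a list and the order of its entries are computable, and computable predicates are closed under quantification over a list. Lists on the same node are closed under selection by a computable predicate, lexicographic product, and concatenation with tags.
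\item[(c)] Let $\alpha$ be a computable function from the positions of a walk to atoms. Its distinct values, in order of first occurrence, form a list at the node of $p_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compute $p_1$ and enter a loop through a join on ``this is the first position''. Leave the loop if $P$ holds or the position is the last one. Otherwise advance and return to the second entry of the join, whose condition is now false. After the loop, write the result. Then run the loop backwards and uncompute $p_1$.

(b) Membership, quantification and the last entry are instances of (a). To compare two entries, search for the first entry equal to either. These searches can be nested, since a list stays on one node. In a selection, the successor of $e$ is the first selected entry after $e$, and the predecessor of $e$ is the selected entry whose successor is $e$. In products and concatenations, successor and predecessor are defined by cases.

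(c) First we describe a backward search. Start at $p_i$, with $i>1$, where a computable predicate $P$ holds. Enter a loop through a join on $P$ and step back. Leave if $P$ holds or the position is the first one, and otherwise return to the second entry of the join. The loop stops at the nearest earlier position that satisfies $P$, or at $p_1$ if there is none. There we can write a result, and then run the loop backwards.

Call $p_i$ \emph{new} if $\alpha(p_i)$ does not occur earlier. For $i>1$, this is decided by storing $a=\alpha(p_i)$, searching backwards with the predicate $\alpha=a$, and uncomputing $a$. For a new position $p\neq p_1$, let $\beta(p)$ be the value of $\alpha$ at the nearest earlier new position. It is computable by a backward search with the predicate ``new''.

The first entry of the required list is $\alpha(p_1)$. The predecessor of another entry $a$ is $\beta(p)$, for the first $p$ with $\alpha(p)=a$. The successor of $a$ is $\alpha(p)$, for the first new $p\neq p_1$ with $\beta(p)=a$, if there is one. Both are computable by (a).
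\end{proof}

Consider now a finite ordered tree whose vertices are distinct positions, each child being at most one move away from its parent. The atoms of a vertex are the atoms of its node, followed by the atoms among its values. The \emph{atom sequence} of the tree is obtained by writing down the atoms of all vertices in preorder and keeping only first occurrences.

The tree is \emph{navigable} if its root is computable from the parameters and, at every vertex, it is computable whether this is the root, the parent is computable, and the children form a list. Here a neighbouring vertex is described by its values and the direction leading to it, with opposite directions at the two ends of an edge.

\begin{lemma}\label{lem:tour}
A navigable tree has a walk that starts at its root and visits exactly its vertices. Its atom sequence is a list at the node of the root.
\end{lemma}

\begin{proof}
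We follow the outline of the tree, as in~\cite{Sip80,LMT00}. Let $M$ be $m$ plus the number of variables of a vertex. The positions of the walk are the pairs $(e,s)$, where $e$ is a vertex and $s\in\{1,\dots,M,\mathrm{out}\}$. The walk goes from $(\text{root},1)$ to $(\text{root},\mathrm{out})$ as follows:
\begin{itemize}
\item from $(e,s)$ to $(e,s+1)$, for $s<M$;
\item from $(e,M)$ to $(e',1)$ if $e$ has a first child $e'$, and to $(e,\mathrm{out})$ otherwise;
\item from $(e,\mathrm{out})$ to $(e',1)$ if $e$ has a next sibling $e'$, and otherwise to $(e'',\mathrm{out})$, where $e''$ is the parent of $e$.
\end{itemize}
Predecessors are given symmetrically by last children and previous siblings. A sibling is computed by moving to the parent, consulting its list of children and moving back. So this is a walk.

Let $\alpha(e,s)$ be the $s$-th item among the atoms of the node and the values of $e$. If this item is a constant, or if $s=\mathrm{out}$, let it be the first atom of the node instead. Lemma~\ref{lem:lists}(c), applied to $\alpha$, yields the atom sequence.
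\end{proof}

\section{Recovering Erased Atoms}\label{sec:cat}

In this section $\At$ is NIP and $\Aa$ is a simple \DRA{} with $k$ registers. All configurations on a graph $G$ are assumed to contain only atoms of $G$.

A \emph{partial configuration} is a configuration in which a register may also hold the symbol $\unk$, standing for an unknown atom. Let $\pi=c_0\cdots c_n$ be a finite run, from an arbitrary configuration. Its \emph{shadow} is $\hat c_0\cdots\hat c_n$, where $\hat c_s$ is $c_s$ with $\unk$ in every register that is nonempty in all of $c_0,\dots,c_s$. Thus the shadow shows exactly the atoms loaded during $\pi$.

Let $X\subseteq[k]$. An \emph{$X$-run} is a finite run in which no step erases a register of $X$. A partial configuration is an \emph{$X$-stop} if its state is accepting or its instruction is to erase a register of $X$.

\begin{theorem}\label{thm:cat}
For every $X\subseteq[k]$ there is a list $C_X(t)$ of atoms of $G$, defined at the node of each $X$-stop $t$ and with $t$ as its parameter, with the following property. If the shadow of an $X$-run ends in $t$, then $C_X(t)$ contains the atoms of all nodes visited by this run.
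\end{theorem}

\begin{proof}[Sketch of proof]
We explore backwards from $t$, never undoing a step that erases a register of $X$. Then $t$ is the only $X$-stop in the resulting tree, so we recognize it when we return. To undo the erasure of a register $j\notin X$, we take the candidates from $C_{X\cup\{j\}}$, which exists by induction.

The tree depends on how the tests on unknown registers are answered. If they are answered correctly for the first $i$ atoms met, the exploration is correct until it meets one more atom. By Fact~\ref{fact:udtfs}, such answers can be described by boundedly many of those $i$ atoms. We cannot tell which descriptions are correct, so we visit all those that can be reached in this way. They form a tree, in which the parent of a description can be recomputed from the description itself.
\end{proof}

The rest of the section gives the formal proof.

\smallskip
\noindent\textbf{Oracles and codes.}
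The \emph{view} of a partial configuration consists of the label and atoms of its node and the contents of its registers. An \emph{oracle} gives a truth value to every pair of a test of $\Aa$ and a view. For an oracle $o$, let $\step_o$ be the partial function that executes one instruction of $\Aa$ on a partial configuration, with tests answered by $o$ and with $\unk$ regarded as nonempty.

For $\bar b\in\At^k$, the \emph{true oracle} $o_{\bar b}$ evaluates each test after replacing $\unk$ in register $i$ by $b_i$. If $\bar b$ agrees with the nonempty registers of $c_0$, then the shadow of $c_0\cdots c_n$ satisfies $\step_{o_{\bar b}}(\hat c_s)=\hat c_{s+1}$ for all $s<n$.

\begin{lemma}\label{lem:codes}
There are a finite set of tags and a number $\ell\geq1$ such that every \emph{code}, that is, every pair of a tag and an $\ell$-tuple of atoms, denotes an oracle, and:
\begin{enumerate}
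\item[(i)] the answers of this oracle are computable from the code and the view;
\item[(ii)] they do not depend on the last atom of the code;
\item[(iii)] for every true oracle and every finite nonempty set $F$ of atoms, some code over $F$ agrees with it on all views over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{shape} of a view is its label together with the sets of registers holding $\bot$ and $\unk$. For a fixed test and shape, the answer of $o_{\bar b}$ is $\varphi(\bar b,\bar a)$ for a fixed formula $\varphi$, where $\bar a$ lists the atoms of the view. Apply Fact~\ref{fact:udtfs} to each of these finitely many formulas. A code contains one tuple $\bar c$ for each of them, and answers $\theta(\bar a,\bar c)$. This gives (iii) for $|F|\geq2$. If $|F|=1$, there is one view over $F$ of each shape, and we use further tags that list the answers. Finally we append an unused atom.
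\end{proof}

For $(\mathbb N,=)$ and $(\mathbb Q,<)$, codes can be given without Fact~\ref{fact:udtfs}. For equality, record the equalities among the $b_i$, and those $b_i$ that lie in $F$. For order, record the order of the $b_i$ and, for each $i$, the greatest element of $F$ that is at most $b_i$, if there is one, and whether it equals $b_i$. In these two cases the whole construction is therefore effective.

\smallskip
\noindent\textbf{The trees of configurations.}
We prove Theorem~\ref{thm:cat} by descending induction on $X$. Fix $X$, and suppose that $C_Y$ has been constructed for all $Y\supsetneq X$. For $X=[k]$ this assumes nothing.

Let $t$ be an $X$-stop and $o$ an oracle. The tree $T_X(o,t)$ has root $t$. The children of a vertex $e$ are the partial configurations $c$ such that $c$ is not an $X$-stop, $\step_o(c)=e$, and:
\begin{itemize}
\item[$(*)$] if the instruction of $c$ erases register $j$, then this register holds either $\unk$ or an atom of $C_{X\cup\{j\}}(t')$, for some $t'$ obtained from $c$ by writing $\unk$ in register $j$ and possibly in other nonempty registers.
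\end{itemize}
In $(*)$ we have $j\notin X$. There are at most $2^k$ choices of $t'$, and they depend only on $e$ and the state of $c$. We concatenate their lists in a fixed order and remove repetitions, using Lemma~\ref{lem:lists}. Children are ordered by their state, and then by the content of register $j$, with $\unk$ first and the atoms in the order of this list.

The root is not a child, and every other vertex $c$ has the unique parent $\step_o(c)$. So no partial configuration occurs twice, and the tree is finite.

\begin{claim}\label{cl:nav}
The ordered children of a vertex $e$ depend on $o$ only through its answers on the view of $e$. If the answers of $o$ are computable, then $T_X(o,t)$ is navigable.
\end{claim}

\begin{proof}
Let $e=(q,v,\rho)$, and consider a state $p$ whose instruction can lead to $q$ and does not erase a register of $X$. The children with state $p$ are as follows.
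\begin{itemize}
\item For a test, the only candidate is $(p,v,\rho)$. It has the same view as $e$, and it is a child if the answer of $o$ leads to $q$.
\item For a move in direction $d$, the only child is $(p,v+(-d),\rho)$, provided this node exists.
\item For a load into register $j$, the only child is $(p,v,\rho[j\mapsto\bot])$, provided $\rho(j)$ is the specified atom of $v$.
\item For an erasure of register $j$, the children are the $(p,v,\rho[j\mapsto a])$ with $a$ as in $(*)$, provided $\rho(j)=\bot$.
\end{itemize}
Only the first case uses $o$. If $o$ is computable, then the children form a list by Lemma~\ref{lem:lists}, the parent is computed by $\step_o$, and the root is recognized by its state.
\end{proof}

\begin{claim}\label{cl:shadow}
Let $c_0\cdots c_n$ be an $X$-run whose shadow ends in $t$, and suppose that $\step_o(\hat c_s)=\hat c_{s+1}$ for all $s<n$. Then every $\hat c_s$ is a vertex of $T_X(o,t)$.
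\end{claim}

\begin{proof}
For $s<n$, the partial configuration $\hat c_s$ is not an $X$-stop, so it is enough to check $(*)$. Suppose that its instruction erases register $j$, and that this register holds an atom $a$ in $\hat c_s$. Then $a$ was loaded during the run. Let $c_{r-1}\to c_r$, with $r\leq s$, be the last load of register $j$ before $c_s$. Then $a$ is an atom of the node of $c_r$, and $c_r\cdots c_s$ is an $(X\cup\{j\})$-run.

Let $t'$ be the last element of the shadow of this shorter run. It has $\unk$ in the registers that are nonempty throughout $c_r,\dots,c_s$. These include $j$ and every register that holds $\unk$ in $\hat c_s$. So $t'$ is one of the choices in $(*)$, and $a\in C_{X\cup\{j\}}(t')$ by the induction hypothesis.
\end{proof}

We now fix $t$ and write $L(o)$ for the atom sequence of $T_X(o,t)$. For every oracle, it begins with the first atom $a_1$ of the node of $t$. For a code $h$, the sequence $L(h)$ is a list with parameters $t$ and $h$, by Claim~\ref{cl:nav} and Lemma~\ref{lem:tour}.

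\begin{claim}\label{cl:extend}
Let $L(o)=a_1\cdots a_n$ and $1\leq i\leq n$. Suppose that a code $h$ agrees with $o$ on all views over $\{a_1,\dots,a_i\}$. If $i<n$, then $L(h)$ begins with $a_1\cdots a_{i+1}$. If $i=n$, then $L(h)=L(o)$.
\end{claim}

\begin{proof}
The next vertex in preorder is determined by the ordered children of the vertices seen so far. By Claim~\ref{cl:nav}, the preorders of $T_X(o,t)$ and $T_X(h,t)$ therefore coincide up to and including the first vertex that has an atom outside $\{a_1,\dots,a_i\}$. The first such atom is $a_{i+1}$. If there is no such vertex, they coincide entirely.
\end{proof}

\smallskip
\noindent\textbf{The tree of codes.}
If a code $h$ is over $L(h)$, its \emph{level} is the least $i\geq 1$ such that $h$ is over the first $i$ entries of $L(h)$. Other codes have no level. We add a symbol $\star$, let $L(\star)$ consist of $a_1$ alone, and define a partial parent function.
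\begin{itemize}
\item The parent of a code of level $1$ is $\star$.
\item Let $h$ have level $i>1$. Consider the codes $g$ over the first $i-1$ entries of $L(h)$ such that $L(g)$ begins with the first $i$ entries of $L(h)$. The parent of $h$ is the first such code, if there is one. Here codes are ordered by their tags, and then lexicographically according to $L(h)$.
\end{itemize}
In the second case, $g$ has a level smaller than $i$. In both cases, $h$ is over the list of its parent. Let $U(t)$ be the tree with root $\star$ that consists of all codes whose chain of parents reaches $\star$. All its vertices are placed at the node of $t$. They contain only atoms of $G$, so the tree is finite.

We check that $U(t)$ is navigable, using Lemma~\ref{lem:lists} throughout. A level $i$ is represented by the $i$-th entry $a$ of $L(h)$, which is the last entry that occurs in $h$. All lists begin with $a_1$. Hence $L(g)$ begins with the first $i$ entries of $L(h)$ exactly when every entry of $L(h)$ before $a$ belongs to $L(g)$ and has the same successor in both lists. This is computable, so the parent of $h$ is found by a search among the codes over $L(h)$. The children of a vertex $g$ are selected from the list of codes over $L(g)$ by the condition that their parent is $g$.

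We define $C_X(t)$ to be the atom sequence of $U(t)$. It is a list by Lemma~\ref{lem:tour}. Its programs call those for $C_Y$ only when $Y\supsetneq X$, so they have finitely many blocks and variables, independently of $G$.

\smallskip
\noindent\textbf{Correctness of the construction.}
Let $\pi$ be an $X$-run whose shadow ends in $t$. Let $o$ be a true oracle that agrees with the nonempty registers of its first configuration, and write $L(o)=a_1\cdots a_n$. By Claim~\ref{cl:shadow}, this sequence contains the atoms of all nodes visited by $\pi$. It remains to show that every $a_j$ belongs to $C_X(t)$.

Call a code $h$ \emph{good} if it has a level $i\leq n$ and $L(h)$ begins with $a_1\cdots a_i$. We show by induction on $i$ that every good code is a vertex of $U(t)$. This is clear for $i=1$. Let $i>1$. By Lemma~\ref{lem:codes}, some code $g$ over $\{a_1,\dots,a_{i-1}\}$ agrees with $o$ on all views over this set. By Claim~\ref{cl:extend}, $L(g)$ begins with $a_1\cdots a_i$. Hence $h$ has a parent. The parent need not be $g$, and it need not agree with $o$. However, its list begins with $a_1\cdots a_i$ and its level is smaller than $i$, so it is good. By induction it is a vertex of $U(t)$, and then so is $h$.

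Finally, take a code $h$ over $\{a_1,\dots,a_n\}$ that agrees with $o$ on all views over this set, and set its unused atom to $a_j$. Claim~\ref{cl:extend} gives $L(h)=L(o)$, so $h$ is good. Thus $a_j$ occurs in a vertex of $U(t)$. This completes the proof of Theorem~\ref{thm:cat}.\qed

\section{From \DRA{} to \RRA}\label{sec:rev}

We can now follow the two stages of Kunc and Okhotin~\cite{KO20}. We first make the automaton accept in a known configuration, and then traverse the tree rooted there.

\begin{theorem}\label{thm:rev}
Let $\At$ be NIP. For every \DRA{} $\Aa$, the predicate ``$\Aa$ accepts $G$'' is computable at the initial node of $G$. Consequently, every Boolean combination of languages of \DRA{} is recognized by an \RRA.
\end{theorem}

\begin{proof}
We may assume that $\Aa$ is simple. Let $o_*$ be the computable oracle that evaluates tests correctly on views without $\unk$, and answers false on the other views. Let $t$ be an accepting configuration. We claim that the initial configuration is a vertex of $T_\emptyset(o_*,t)$ if and only if the run of $\Aa$ ends in $t$.

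On configurations without $\unk$, the function $\step_{o_*}$ is the transition function of $\Aa$, and it never creates a $\unk$. So if the initial configuration is a vertex, its path to the root is the run of $\Aa$. Conversely, the run starts with empty registers, so it is its own shadow, and Claim~\ref{cl:shadow} applies.

\smallskip
\noindent\textbf{Returning to the initial node.}
Let $\Aa'$ simulate $\Aa$. If $\Aa$ accepts in a configuration $t$, then $\Aa'$ follows the walk of $T_\emptyset(o_*,t)$ given by Lemma~\ref{lem:tour} until its head is on the initial node. This happens by the claim. It then empties its registers and accepts. So $\Aa'$ is equivalent to $\Aa$. Once made simple, it can accept only in the configuration $t_0$ that consists of its accepting state, the initial node and empty registers.

\smallskip
\noindent\textbf{The reversible automaton.}
Apply Section~\ref{sec:cat} and the claim to $\Aa'$. The graph is accepted exactly when the walk of the tree $T_\emptyset(o_*,t_0)$ of $\Aa'$ visits the initial configuration of $\Aa'$. This is computable at the initial node by Lemma~\ref{lem:lists}(a). Boolean combinations of computable predicates are computable. A program that computes such a predicate, forks on it, and accepts on the first exit is the required \RRA.
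\end{proof}

\section{Atoms with the Independence Property}\label{sec:ip}

We turn to the converse. With the independence property, one atom can describe any of exponentially many routes, and an automaton that has erased the atom cannot retrace the route.

\begin{theorem}\label{thm:ip}
If $\At$ is not NIP, then the languages of \DRA{} are not closed under complement, nor under union, nor under intersection. In each case this is witnessed by automata with one register.
\end{theorem}

\begin{proof}
Take $\varphi(x,\bar y)$ from Fact~\ref{fact:single} and let $m=|\bar y|$. For a given $n$, choose tuples $\bar a_i$, for $i\in\mathbb Z_n$, and atoms $b_g$, for $g\in\mathbb Z_2^n$, such that $\varphi(b_g,\bar a_i)$ holds exactly when $g_i=1$. The atoms $b_g$ are distinct. Let $F$ be the set of atoms in the tuples $\bar a_i$, so that $|F|\leq mn$.

\smallskip
\noindent\textbf{Doors and corridors.}
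We use two pairs of opposite directions, \emph{next}/\emph{previous} and \emph{forward}/\emph{back}, and a direction \emph{flip} that is its own opposite. The graph $W$ has the nodes $(i,g)\in\mathbb Z_n\times\mathbb Z_2^n$. From $(i,g)$, \emph{next} leads to $(i+1,g)$, and \emph{flip} changes the $i$-th bit of $g$. This node carries $\bar a_i$, and its label depends only on whether $i=0$. A \emph{door} with key $g\neq0$ is a copy of $W$ with \emph{entrance} $(0,0)$ and \emph{exit} $(0,g)$.

A \emph{corridor} with keys $g^0,\dots,g^k$ has nodes $r_0,\dots,r_{k+1}$ and one door for each key. The direction \emph{forward} leads from $r_j$ to the entrance of door $j$, and from the exit of this door to $r_{j+1}$. The labels of entrances and exits record their additional edge. For $j\leq k$, all atoms of $r_j$ are equal to $b_{g^j}$. We call $r_0$ the \emph{start} and $r_{k+1}$ the \emph{end}. The end carries $\bar a_0$. The signature does not depend on $n$ or $k$.

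A fixed automaton with one register crosses every corridor. At $r_j$ it loads $b_{g^j}$ and enters the door. For $i=0,\dots,n-1$, it takes \emph{flip} if $\varphi(b_{g^j},\bar a_i)$ holds, and then takes \emph{next}. When the first coordinate is $0$ again, it is at the exit and goes forward.

We consider graphs made of copies of one corridor and of further nodes carrying $\bar a_0$, in which each copy is attached to the rest only at its start and its end.

\begin{claim}\label{cl:corridor}
For every \DRA{} $\Bb$ there is a corridor such that, on each of these graphs, the run of $\Bb$ never goes from the end of a copy to its start inside that copy.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\Bb$ have $k$ registers and state set $Q$, and put $P=|Q|(mn+k+1)^k$. We use $k+1$ keys. Fix $j$ and all the keys other than $g^j$. A \emph{memory} is a state together with register contents taken from $F\cup\{b_{g^l}\mid l\neq j\}\cup\{\bot\}$. There are at most $P$ memories.

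Consider a run of $\Bb$ in $W$ that starts with a memory. The current memory and the first coordinate determine their next values, and also the change of the second coordinate. Unless the run has stopped, this pair repeats within $nP$ steps. From then on, each period adds the same element of $\mathbb Z_2^n$, so the configuration repeats after two periods. The run therefore visits at most $2nP$ nodes.

Call $g$ \emph{bad} if $(0,g)$ is visited by such a run starting at one of the three neighbours of $(0,0)$. Also call it bad if $g=0$, if $b_g\in F$, or if $g$ is one of the other keys. There are at most $6nP^2+mn+k+1$ bad values, and they depend only on the other keys. This number is polynomial in $n$. Choose the keys independently and uniformly. For large $n$, a union bound over $j$ gives a choice in which no key is bad.

Suppose that $\Bb$ goes from the exit of door $j$ to its entrance, inside the door. From just after its last visit to the exit until its arrival at the entrance, it follows a run in $W$. Adding $g^j$ to the second coordinate turns this into a run from a neighbour of $(0,0)$ to $(0,g^j)$. Since $g^j$ is not bad, $\Bb$ must hold $b_{g^j}$ at the beginning of this run.

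Now suppose that $\Bb$ goes from the end of a copy to its start, inside the copy. When it first crosses door $j$ backwards it holds $b_{g^j}$. It has not yet met this atom on the way, since within the copy the atom occurs only at $r_j$. So it already held $b_{g^j}$ when it set out. This applies to $k+1$ distinct atoms, but $\Bb$ has only $k$ registers.
\end{proof}

\smallskip
\noindent\textbf{Complement.}
We allow the label of an end to carry a mark. Let $\Aa$ cross a corridor, then follow \emph{next} until it sees a mark, and accept. Suppose that $\Bb$ recognizes the complement, and take the corridor given by Claim~\ref{cl:corridor}. Let $G_N$ consist of $N$ copies, numbered from $0$, whose ends form a cycle under \emph{next}. The start of copy $0$ is initial.

On $G_1$ without a mark, $\Aa$ runs forever. So $\Bb$ accepts this graph, say in $T$ steps. Now take $G_{2T+2}$ and mark the end of copy $T+1$. The projection onto $G_1$ preserves directions and atoms. It also preserves labels, except at the mark and at the starts of the copies other than copy $0$. The mark is more than $T$ moves away, and $\Bb$ never reaches those starts, by the claim. Hence $\Bb$ accepts this graph too. But so does $\Aa$, a contradiction.

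\smallskip
\noindent\textbf{Union and intersection.}
Consider graphs whose initial node leads, by \emph{next} and \emph{previous}, to the starts of two copies of a corridor. For $i=1,2$, let $\Aa_i$ cross copy $i$ and accept if its end is marked. Given any $\Bb$, use the corridor from Claim~\ref{cl:corridor}. The run of $\Bb$ visits at most one of the two ends, and it does not change if the mark of an unvisited end is changed. Starting from the graph with no mark, we see that $\Bb$ does not recognize the union of the two languages. Starting from the graph with both ends marked, we see that it does not recognize their intersection.
\end{proof}

\section{Conclusion}

We have shown that deterministic graph-walking register automata can be made reversible exactly when their atoms are NIP, and that the same condition governs halting and each Boolean closure property. The positive direction applies to words, trees and pictures. The negative direction uses graphs with many cycles, and we do not know whether NIP is also necessary on words or on trees. We have not tried to minimize the number of states or registers. Another question is whether the result extends to two-way register transducers, since over finite alphabets reversibility gives an efficient construction for composition~\cite{DFJL17}.

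\end{document}
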